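\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathrm W}
\newcommand{\Res}{\mathrm R}
\newcommand{\dRW}[1]{\mathrm W_{#1}\Omega}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tF}{\widetilde F}
\newcommand{\tS}{\widetilde S}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sgn}{\varsigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
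\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\title{$\RO(G)$-graded $\TR$ and de Rham-Witt norms in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\RO(C_{p^n})$-graded $\TR$ of a $p$-completely smooth algebra over an arbitrary perfectoid ring, removing the contiguity hypothesis from a theorem of Sulyma. In orientable degrees the groups are built from the kernels and cokernels of explicit bidiagonal matrices of de Rham-Witt operators. We determine the resulting extension, which splits, but not naturally. The remaining degrees are expressed in terms of the base ring, and in characteristic $p$ all the groups can be read off from a lattice path. We also compute the Norm of de Rham-Witt forms of odd degree at $p=2$, the case left open by Sulyma. In characteristic $2$, the Norm of a one-form $\omega$ vanishes exactly when $\omega\,d\omega$ is divisible by $2$.
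\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a perfectoid ring, let $S$ be the $p$-completion of a smooth $R$-algebra, and let $T(S)=\THH(S;\Z_p)$. This paper studies the groups
\[ \TR^n_\gamma(S)=\pi_\gamma^{C_{p^n}}T(S) \]
for every virtual real representation $\gamma$ of $C_{p^n}$, together with the Norm on the de Rham-Witt forms that they contain. Put $A=\mathrm A_{\inf}(R)$, let $\xi$ generate the kernel of $A\to R$, and set $z_s=\phi^{-s}(\xi)$. We write $\dRW n^*$ for the $p$-completed de Rham-Witt complex of $S/R$ \cite{LZ}, indexed so that $\dRW0^*=\Omega^*_{S/R}$, and $\Fil^b$ for the kernel of the projection to $\dRW{b-1}^*$.

\begin{example}
In integer degrees, Hesselholt's theorem \cite{Hes96} gives $\TR^n_*(S)=\dRW n^*[\sigma_n]$ with $|\sigma_n|=2$. The degrees needed in algebraic $K$-theory, of the form integer minus actual representation, are treated in \cite[Theorem 11]{Hes05}.
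\end{example}

\begin{example}
A virtual complex representation $\alpha$ of $C_{p^n}$ has a dimension sequence
\[ d_s=\dim_{\mathbf C}\alpha^{C_{p^{n-s}}},\qquad 0\le s\le n. \]
Call a maximal interval of indices with $d_s\ge0$ a \emph{run}. Sulyma \cite[Theorem 4.12]{Sul26} computes the contributions $\TR^n_{\alpha,j}(S)$ and $\TR^n_{\alpha-1,j}(S)$ of $j$-forms to degrees $\alpha+j$ and $\alpha-1+j$ under two hypotheses: $\alpha$ is \emph{contiguous}, meaning that it has a single run $[b,\ell]$, and $R$ is either $p$-torsionfree or of characteristic $p$. In the $p$-torsionfree case the answers are, up to invertible twists,
\[ \Fil^b\dRW\ell^j\qquad\text{and}\qquad \dRW{b-1}^j/z_b^{d_b}\cdots z_\ell^{d_\ell}. \]
\end{example}

More is known for the base ring. Gerhardt and Angeltveit-Gerhardt \cite{Ger,AG} gave algorithms for $\F_p$, and Sulyma \cite{Sul22} studied $\mathrm{TF}$ of perfectoid rings. Zhang \cite{Zha} has recently determined the whole $\RO(C_{p^n})$-graded Tambara functor of $T(R)$ for $R$ $p$-torsionfree or perfect; his introduction also surveys work on polynomial $\F_p$-algebras. For $p$-torsionfree $S=R$, our Corollary \ref{cor:base} is his description of the homotopy groups. What is new here concerns smooth algebras of positive dimension.

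\subsection{Arbitrary degrees}

Let $[b_1,\ell_1],\dots,[b_r,\ell_r]$ be the runs of $\alpha$ in increasing order, and put
\[ f_a=\prod_{b_a\le s\le\ell_a}z_s^{d_s}\quad(1\le a\le r),\qquad g_a=\prod_{\ell_a<s<b_{a+1}}z_s^{-d_s}\quad(1\le a<r),\qquad g_0=0. \]
Consider the map
\begin{equation}\label{eq:matrix}
\partial^j_\alpha\colon\bigoplus_{a=1}^r\dRW{\ell_a}^j\longrightarrow\bigoplus_{a=1}^r\dRW{b_a-1}^j,\qquad(\omega_a)_a\longmapsto(f_a\omega_a-g_{a-1}\omega_{a-1})_a .
\end{equation}
Here $\omega_a$ is projected to $\dRW{b_a-1}^j$ and $\omega_{a-1}$ is lifted to it; the factor $g_{a-1}$ kills the ambiguity in the lift. Define
\[ \TR^n_{\alpha,j}(S)=\ker\partial^j_\alpha,\qquad\TR^n_{\alpha-1,j}(S)=\coker\partial^j_\alpha. \]
For $r=1$ these are Sulyma's groups.

\begin{theorem}[Theorem \ref{thm:zigzag}]\label{thm:A}
For every perfectoid $R$, every virtual complex representation $\alpha$, and every $q\in\Z$, there is an exact sequence of $\W_n(S)$-modules, natural in the $R$-algebra $S$,
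\begin{equation}\label{eq:ses}
0\to\bigoplus_{2i-1+j=q}\TR^n_{\alpha+2i-1,j}(S)\to\TR^n_{\alpha+q}(S)\to\bigoplus_{2i+j=q}\TR^n_{\alpha+2i,j}(S)\to0.
\end{equation}
The same holds for $n=\infty$, with \eqref{eq:matrix} replaced by the complex of Definition \ref{def:complex}.
\end{theorem}

This leaves an extension problem, and at $p=2$ it omits the degrees involving the sign representation $\sgn$. To treat both, lift $S$ to $A$ together with its Frobenius. Let $\tO^*$ be the de Rham complex of the lift, and let $E^j\subset\tO^j$ lift a complement to the closed forms modulo $p$ (Lemma \ref{lem:cartier}). Put
\[ M^j_0=\tO^j,\qquad M^j_u=E^j\oplus E^{j-1}\quad(u\ge1). \]

\begin{theorem}[Theorems \ref{thm:free} and \ref{thm:box}, Corollary \ref{cor:split}]\label{thm:B}
There are isomorphisms
\begin{align}
\TR^n_{\alpha+q}(S)&\cong\bigoplus_j\bigoplus_{u=0}^nM^j_u\ctens\TR^{n-u}_{\alpha+q-j}(R),\label{eq:free}\\
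\TR^n_{\alpha-\sgn+q}(S)&\cong\bigoplus_j\Big(\tO^j\ctens\TR^n_{\alpha-\sgn+q-j}(R)\oplus\bigoplus_{u=1}^nE^j\otimes_A\TR^{n-u}_{\alpha+q-j-1}(R;\Z/2)\Big),\label{eq:free-sign}
\end{align}
the second for $p=2$ and $n\ge1$. The first splits \eqref{eq:ses} as a sequence of $A$-modules. Without choosing a lift, $\TR^n_{\alpha+*}(S)$ has a natural presentation as a completed box product of $\dRW\bullet^*$ and $\TR^\bullet_{\alpha+*}(R)$.
\end{theorem}

\begin{warning}
The sequence \eqref{eq:ses} has in general no splitting natural in $S$, even in the contiguous range (Example \ref{ex:nonsplit}). The contributions of the various form degrees are natural as subquotients, and become summands only after a choice.
\end{warning}

In characteristic $p$, we decompose $\TR^n_{\alpha,j}(S)$ and $\TR^n_{\alpha-1,j}(S)$ into modules $M^j_u/p^e$, with multiplicities read off from the partial sums of the $d_s$ (Theorem \ref{thm:charp}). For $p$-torsionfree $R$, we identify $\TR^n_{\alpha,j}(S)$ with an explicit submodule of $\dRW{\ell_r}^j$ (Proposition \ref{prop:tf}). In that case even the number of generators depends on congruence conditions on the $d_s$ (Example \ref{ex:congruence}).

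\subsection{Norms}

The Norm $N^m$ from $H=C_{p^n}$ to $G=C_{p^{n+m}}$ sends $\dRW n^j\subset\TR^n_j(S)$ to degree $j\rho_m$, where $\rho_m=\mathbf R[G/H]=\bar\rho_m+1$. For $j=0$ it is Angeltveit's Norm of Witt vectors \cite{Ang}. Sulyma \cite[Theorem 5.7]{Sul26} computes it when $p$ is odd or $j$ is even, and defers the remaining case \cite[Remark 1.20]{Sul26}. Call a form \emph{decomposable} if it is $f\,dg_1\cdots dg_j$ for Witt vectors $f,g_i$, and write $\Res$ for the Restriction map.

\begin{theorem}[Theorem \ref{thm:norm}, Corollary \ref{cor:norm}]\label{thm:C}
Let $p=2$ and let $j$ be odd. There are classes $\epsilon_m\in\TR^{n+m}_{\bar\rho_m}(R)$ coming from the sphere spectrum, with $\epsilon_0=1$ and geometric fixed points $2^m$, such that for $m\ge1$
\begin{equation}\label{eq:norm}
N^m(\Res^m\omega)=\epsilon_m^j\,\omega+V\Big(\epsilon_{m-1}^{2j}\sum_{a<b}\Res(\omega_a\omega_b)\Big).
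\end{equation}
Here $\omega\in\dRW{n+m}^j$ is arbitrary, $\omega=\sum_a\omega_a$ is any expression of it as a sum of decomposable forms, and $V$ is the transfer into degree $j\rho_m$.

In characteristic $2$ we have $\epsilon_m=0$ for $m\ge1$, and $\omega\in\dRW n^1$ satisfies $N^1(\omega)=0$ if and only if $\omega\,d\omega\in2\dRW n^3$.
\end{theorem}

\begin{example}
In odd characteristic, the Norm of every form of odd degree vanishes \cite[Corollary 5.9]{Sul26}. In characteristic $2$, an ordinary one-form has Norm zero exactly when it satisfies the integrability condition $\omega\wedge d\omega=0$. For instance, the contact form $dz+x\,dy$ on $\F_2[x,y,z]$ has nonzero Norm.
\end{example}

\begin{remark}
We compute Norms of forms, not of arbitrary $\RO(G)$-graded classes. The mod $2$ groups of the base ring in \eqref{eq:free-sign} are made explicit when $R$ is $2$-torsionfree or perfect (Remark \ref{rmk:mod2}); for other $R$ we give them only through their universal coefficient sequence.
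\end{remark}

\subsection{Overview}

Notation and quoted results are collected in \S\ref{sec:notation}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:TR}. The closed forms are in \S\ref{sec:special}, and the Norm is the subject of \S\ref{sec:norms}.

\section{Notation}\label{sec:notation}

We regard $T(S)$ as a $\T$-spectrum, genuine with respect to the finite $p$-subgroups. If $G$ is such a subgroup, $G_u$ denotes its subgroup of index $p^u$. Until \S\ref{sec:norms}, $G=C_{p^n}$. We write $x\approx y$ if $x$ and $y$ differ by a unit of $A$, and $\ctens$ for the $p$-adic completion of $\otimes_A$.

Every element of $\RO(G)$ is $\alpha+q$ or, for $p=2$, $\alpha-\sgn+q$, with $\alpha$ complex and $q\in\Z$. We fix an extension of $\alpha$ to $\T$ and put $\alpha_s=\alpha^{C_{p^{n-s}}}$, a virtual representation of $\T/C_{p^{n-s}}\cong\T$ of dimension $d_s$. The dimension sequence of $\alpha+2i$ is $(d_s+i)_s$. That of $\alpha|_{G_u}$ is $(d_u,\dots,d_n)$, and $\TR^{n-u}_\alpha$ always refers to this restriction. For $n=\infty$, $\alpha$ is a poly-representation: a sequence $(\alpha_s)_{s\ge0}$ with $\alpha_{s+1}^{C_p}=\alpha_s$. Then $\TR^\infty_{\alpha+q}(S)=\pi_q\lim_s(\Sigma^{-\alpha_s}T(S))^{C_{p^s}}$. Unless stated otherwise, $n$ is finite.

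We have $\W_s(R)=A/z_0\cdots z_s$, where $\Res$ is the projection, $F$ is induced by $\phi$, and $V$ is injective with image $z_0\W_s(R)$ \cite[\S3]{BMS1}. These rings have bounded $p$-power torsion, since $R$ does. As $\xi$ is distinguished,
\begin{equation}\label{eq:z}
z_s=z_t^{p^{t-s}}+p\cdot(\text{unit})\qquad\text{for }s<t.
\end{equation}
In particular $z_t$ divides $p^{s+1}$ in $\W_s(R)$ for $s<t$. We set $\dRW{-1}^*=0$. Recall that $\Fil^s=\im V^s+\im dV^s$. Since $\phi^s(z_s)=\xi$, the element $z_s$ kills $\Fil^s\dRW s^*$, and so defines a map $\dRW{s-1}^*\to\dRW s^*$.

Let $\Gamma\colon\TR^s\to T^{hC_{p^s}}$, $\can\colon T^{hC_{p^s}}\to T^{tC_{p^s}}$, and $\varphi\colon T^{hC_{p^s}}\to T^{tC_{p^{s+1}}}$ be the usual maps, and put $\hat\Gamma=\varphi\Gamma$. The square expressing $\can\circ\Gamma=\hat\Gamma\circ\Res$ is a pullback. We quote the following results.

\begin{itemize}
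\item[(F1)] $\TR^s_*(R)=\W_s(R)[\sigma_s]$, with $F\sigma_s\approx\sigma_{s-1}$, $\Res\sigma_s\approx z_s\sigma_{s-1}$, and $\hat\Gamma\sigma_s$ invertible. There is a class $t\in\pi_{-2}T(R)^{h\T}$, invertible in the Tate construction, with $t\sigma_s\approx z_s$ in $\pi_0T(R)^{hC_{p^s}}$. See \cite[\S6]{BMS2} and \cite[Proposition 7.21]{Mat}.
\item[(F2)] The natural map $\dRW s^*\to\TR^s_*(S)$, which commutes with $F,V,d,\Res$, induces an isomorphism $\dRW s^*[\sigma_s]\cong\TR^s_*(S)$. See \cite{Hes96} and \cite[\S4.1]{Sul26}. The case $s=0$ is \cite[Corollary 6.9]{BMS2}, and Remark \ref{rmk:hesselholt} deduces the general case from it.
\item[(F3)] $\hat\Gamma\colon\TR^s(S)\to T(S)^{tC_{p^{s+1}}}$ is an isomorphism on $\pi_q$ for $q\gg0$. For $s=0$ see \cite[\S5]{Mat} and \cite[\S3.1]{ER}. The general case follows by Tsalidis' theorem \cite[Corollary II.4.9]{NS}.
\item[(F4)] For each virtual complex $\T$-representation $\beta$ there is an invertible Thom class in $\pi_{\beta-2\dim\beta}T(R)^{h\T}$. This follows from the evenness of $T(R)$; see \cite[Remark 3.1]{Sul26}.
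\end{itemize}

Since $\TR^s_1(R)=0$, the Connes operator $d$ on $\TR^s_{\alpha+*}(S)$ is $A$-linear and the Hopf element $\eta$ acts by zero. Hence $dd=0$, $FdV=d$, $dF=pFd$, and $Vd=pdV$ at all primes.

\section{$\RO(G)$-graded $\TR$ of smooth algebras}\label{sec:TR}

In \S\ref{sub:zigzag} we obtain the natural exact sequence by isotropy separation. In \S\ref{sub:free} we decompose the homotopy of $T(S)$ over that of $T(R)$. This decomposition can be checked on geometric fixed points, where it reduces to the Cartier isomorphism, and so it holds in all degrees at once. We compare the two descriptions in \S\ref{sub:extension}.

\subsection{The zigzag complex}\label{sub:zigzag}

\begin{definition}\label{def:complex}
For $n\le\infty$, let $C^j_\alpha(S)$ be the complex
\[ \prod_{0\le s<n+1}P_s\longrightarrow\prod_{0\le s<n}Q_s,\qquad(x_s)_s\longmapsto(\varphi x_s-\can\,x_{s+1})_s, \]
in cohomological degrees $0$ and $1$. Here $Q_s=\dRW s^j$, and $Q_{s-1}\xleftarrow{\can}P_s\xrightarrow{\varphi}Q_s$ is
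\begin{align*}
\dRW{s-1}^j\xleftarrow{\ z_s^{d_s}\Res\ }\dRW s^j\xrightarrow{\ 1\ }\dRW s^j&\qquad\text{if }d_s\ge0,\\
\dRW{s-1}^j\xleftarrow{\ 1\ }\dRW{s-1}^j\xrightarrow{\ z_s^{-d_s}\ }\dRW s^j&\qquad\text{if }d_s<0.
\end{align*}
We write $C_\alpha(R)$ for $C^0_\alpha(R)$.
\end{definition}

The terms of this complex are those underlying the spectral sequence in \cite[\S4.2]{Sul26}. We need them in a form that also identifies the maps between them.

\begin{lemma}\label{lem:borel}
Multiplication gives isomorphisms
\[ \pi_*T(S)^{tC_{p^{s+1}}}=\dRW s^*[\sigma_s^{\pm1}],\qquad\pi_*T(S)^{hC_{p^s}}=\bigoplus_{i\ge0}\dRW s^*\sigma_s^i\oplus\bigoplus_{i>0}\dRW{s-1}^*\,t^i. \]
The maps $\can$ and $\varphi$ are $\dRW s^*$-linear ring maps, with
\[ \can(\sigma_s)\approx z_s\sigma_{s-1},\qquad\can(t)\approx\sigma_{s-1}^{-1},\qquad\varphi(\sigma_s)=\sigma_s,\qquad\varphi(t)\approx z_s\sigma_s^{-1}. \]
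\end{lemma}

\begin{proof}
The map $\hat\Gamma$ inverts $\sigma_s$ and is an isomorphism in large degrees, so it is the localization at $\sigma_s$. With (F2) this gives the first isomorphism. The last assertion then follows from (F1).

The class $t$ restricts to $0\in\pi_{-2}T(R)$, and $dt=0$ because $t$ comes from the $\T$-fixed points. By the projection formula, $t$ kills $\im V^s+\im dV^s$. Thus the second map is defined. The cofiber of $\Gamma$ agrees with that of $\hat\Gamma\colon\TR^{s-1}(S)\to T(S)^{tC_{p^s}}$, so its homotopy is $\bigoplus_{i>0}\dRW{s-1}^*\sigma_{s-1}^{-i}$. The sum $\bigoplus_{i>0}\dRW{s-1}^*\,t^i$ maps isomorphically onto this. Hence the long exact sequence of $\Gamma$ splits, and (F2) gives the second isomorphism.
\end{proof}

\begin{theorem}\label{thm:zigzag}
For $n\le\infty$ there is an exact sequence of $\W_n(S)$-modules, natural in $S$,
\[ 0\to\bigoplus_{2i-1+j=q}H^1(C^j_{\alpha+2i}(S))\to\TR^n_{\alpha+q}(S)\to\bigoplus_{2i+j=q}H^0(C^j_{\alpha+2i}(S))\to0. \]
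For $n<\infty$ we have $H^0(C^j_\alpha(S))=\ker\partial^j_\alpha$ and $H^1(C^j_\alpha(S))=\coker\partial^j_\alpha$.
\end{theorem}

\begin{proof}
The geometric fixed points of $\Sigma^{-\alpha}T(S)$ are the bounded below spectra $\Sigma^{-\alpha_s}T(S)$. By \cite[Corollary II.4.7, Remark II.4.8]{NS}, the spectrum $(\Sigma^{-\alpha}T(S))^G$ is therefore the fiber of
\begin{equation}\label{eq:fiber}
\varphi-\can\colon\prod_{0\le s<n+1}(\Sigma^{-\alpha_s}T(S))^{hC_{p^s}}\longrightarrow\prod_{0\le s<n}(\Sigma^{-\alpha_{s+1}}T(S))^{tC_{p^{s+1}}}.
\end{equation}
The map $\Res$ forgets the last factors, so this also holds for $n=\infty$.

Choose Thom classes $v_s$ for the $\alpha_s$ as in (F4). The homotopy of the $s$th factor of the source is free over $\pi_*T(S)^{hC_{p^s}}$ on $v_s$. That of the $s$th factor of the target is free over $\pi_*T(S)^{tC_{p^{s+1}}}$ on either $\varphi(v_s)$ or $\can(v_{s+1})$. These two generators are defined over $R$, so they differ by a unit of $\W_s(R)$ times a power of $\sigma_s$. In particular they give the same decomposition by form degree.

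By Lemma \ref{lem:borel}, $\pi_q$ of \eqref{eq:fiber} is now a finite direct sum over the pairs $(i,j)$ with $2i+j=q$. The summand $(i,j)$ is $C^j_{\alpha+2i}(S)$, except that each map $\varphi$ or $\can$ is multiplied by a unit of $A$ independent of $S$ and $j$. We remove these units by rescaling the generators of $Q_0,P_1,Q_1,\dots$ in turn. The long exact sequence of \eqref{eq:fiber} gives the first claim.

For the second, cancel the isomorphisms $\can\colon P_s\to Q_{s-1}$ with $d_s<0$, and the isomorphisms $\varphi\colon P_s\to Q_s$ with $b_a\le s<\ell_a$. The terms that remain are the $P_{\ell_a}$ and the $Q_{b_a-1}$. The induced maps $P_{\ell_a}\to Q_{b_a-1}$ and $P_{\ell_a}\to Q_{b_{a+1}-1}$ are the composites along the zigzag, namely $f_a$ and $g_a$. So the remaining differential is $-\partial^j_\alpha$.
\end{proof}

\begin{remark}
The only choices in this proof are generators of the terms of \eqref{eq:fiber} for $S=R$. Tensoring each $\dRW s^j$ with the fractional ideal $z_0^{d_0}\cdots z_s^{d_s}A$ turns the powers of the $z_s$ in Definition \ref{def:complex} into inclusions, and restores the twists used in \cite{Sul26}.
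\end{remark}

\begin{corollary}[cf.\ \cite{Zha}]\label{cor:base}
For $e\in\{0,1\}$ we have $\TR^n_{\alpha-e}(R)=H^e(C_\alpha(R))$. If $p=2$ and $n\ge1$, then $\TR^n_{\alpha-\sgn-e}(R)=H^e(C_\alpha(R)/z_0)$, where the quotient is taken termwise. All these groups have bounded $p$-power torsion.
\end{corollary}

\begin{proof}
The first claim is the case $S=R$ of the theorem. The spectrum $(\Sigma^{\sgn-\alpha}T(R))^G$ is the cofiber of the transfer from $G_1$ on $\Sigma^{-\alpha}T(R)$, and we may form this cofiber on each factor of \eqref{eq:fiber}. The generators in Lemma \ref{lem:borel} restrict to generators. So by the projection formula, the transfer on each factor is the Verschiebung of Witt vectors, which is injective with image generated by $z_0$. The cofibers are therefore even, with homotopy groups $P_s/z_0$ and $Q_s/z_0$.

The groups $H^0$ embed in finite sums of rings $\W_s(R)$. By \eqref{eq:z}, $f_a$ is invertible in $\W_{b_a-1}(R)[1/p]$, so $\partial^0_\alpha$ becomes surjective after inverting $p$. Thus the finitely generated module $H^1(C_\alpha(R))$, and its quotient $H^1(C_\alpha(R)/z_0)$, are killed by a power of $p$.
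\end{proof}

\subsection{Decomposition over the base}\label{sub:free}

By smoothness we may choose a $(p,\xi)$-completely smooth $A$-algebra $\tS$ with $\tS/\xi=S$, and a lift of Frobenius $\phi$ on $\tS$ extending that of $A$. Let $\tO^*$ be the completed de Rham complex of $\tS/A$, and put $\tF=\phi^*/p^j$ on $\tO^j$. The map $\tS\to\W(\tS)\to\W(S)$ extends to $A$-linear maps of differential graded algebras
\[ \iota\colon\tO^*\to\dRW s^*\to\TR^s_*(S),\qquad\Res\iota=\iota,\qquad F\iota=\iota\tF. \]
The last identity holds because both $F$ and $\tF$ send $df$ to $f^{p-1}df+d\delta(f)$. We usually omit $\iota$ from the notation.

\begin{lemma}\label{lem:cartier}
There are $A$-module summands $E^j\subset\tO^j$ such that $(\tF,1,d)\colon\tO^j\oplus E^j\oplus E^{j-1}\to\tO^j$ is bijective. Consequently, for every $s\ge0$, the following map is bijective:
\begin{equation}\label{eq:cartier}
\bigoplus_{u=0}^sM^j_u\to\tO^j,\qquad\big(\nu_0,(\nu_u,\nu_u')_{u\ge1}\big)\mapsto\tF^s\nu_0+\sum_{u=1}^s\tF^{s-u}(\nu_u+d\nu'_u).
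\end{equation}
\end{lemma}

\begin{proof}
The ring $\tS/p$ is the completion of a smooth algebra over the perfect ring $A/p$. By Cartier's theorem, the terms, cycles, boundaries, and cohomology of $\phi_*\tO^*/p$ are finite projective $\tS/p$-modules, and $\tF$ maps $\tO^j/p$ bijectively onto the $j$th cohomology. Choose a complement to the cycles in degree $j$, and lift the corresponding idempotent to the finite projective $\tS$-module $\phi_*\tO^j$. Its image $E^j$ is an $A$-module summand because $\phi(A)=A$. The map $(\tF,1,d)$ is bijective modulo $p$, and both sides are $p$-complete and $p$-torsionfree. Iterating gives \eqref{eq:cartier}.
\end{proof}

For $S=R[x]^\wedge_p$ one can take $E^0$ to be the closed span of the $x^w$ with $p\nmid w$, and $E^1=0$. The first part of the next theorem then comes from the weight decomposition of the cyclic bar construction used in \cite{Hes96,HM}. Our proof needs no coordinates.

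\begin{theorem}\label{thm:free}
There is an isomorphism \eqref{eq:free}. From right to left it sends $\nu\otimes\theta$ to $\nu\theta$ for $u=0$, and $(\nu,\nu')\otimes\theta$ to $V^u(\nu\theta)+dV^u(\nu'\theta)$ for $u\ge1$. For $p=2$ and $n\ge1$ there is an isomorphism \eqref{eq:free-sign}. Both are $A$-linear when $A$ acts on the $u$th summand through $\phi^u$.
\end{theorem}

\begin{proof}
\emph{Step 1: the comparison map.} We have $\pi_0\lim_F\TR^s(R)=\lim_F\W_s(R)\cong A$. Thus $A$ acts on $T(R)$ by $\T$-equivariant module maps, and we normalize this action to lift $A\to\W_n(R)$. A form $\nu\in\tO^j$ gives a class in $\pi^G_jT(S)$. For $u\ge1$, a form $\nu\in E^j$ gives a class in $\pi_j^{G_u}T(S)$. These classes correspond to $T(R)$-module maps
\[ \Sigma^jT(R)\to T(S),\qquad\mu_\nu\colon\Sigma^j(\T/G_u)_+\otimes T(R)\to T(S), \]
which are $G$-equivariant and $\T$-equivariant respectively. For $a\in A$ we have $\mu_\nu\circ a=\mu_{\phi^u(a)\nu}$, as both correspond to the same class.

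Fix $m\ge1$, and for a $G$-spectrum $Y$ put $h_S(Y)=\pi^G_*(T(S)\otimes Y/p^m)$. The maps above give a natural transformation
\begin{equation}\label{eq:Psi}
\bigoplus_j\Big(\tO^j\otimes_Ah_R(\Sigma^jY)\oplus\bigoplus_{u=1}^n\phi^u_*E^j\otimes_Ah_R(\Sigma^j(\T/G_u)_+\otimes Y)\Big)\longrightarrow h_S(Y).
\end{equation}
The values of $h_R$ are killed by $p^{2m}$ and by $z_0\cdots z_n$, hence by a power of $(p,\xi)$. As $\tO^j$ and $E^j$ are $(p,\xi)$-completely flat over $A$, both sides of \eqref{eq:Psi} are homology theories in $Y$.

\emph{Step 2: \eqref{eq:Psi} is an isomorphism.} Let $\mathcal P$ be the family of proper subgroups of $G_s$. By isotropy separation, the spectra $Y=G_+\otimes_{G_s}\widetilde E\mathcal P$ for $0\le s\le n$ generate $G$-spectra as a localizing subcategory, so it suffices to treat these. For such $Y$,
\[ h_S(Y)=\pi_*(\Phi^{G_s}T(S)/p^m)=\pi_*(T(S)/p^m)=\tO^*\otimes_A\pi_*(T(R)/p^m), \]
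by cyclotomicity, the case $s=0$ of (F2), and $p$-complete flatness of $\Omega^j_{S/R}$. Under these identifications the action of $A$ from Step 1 becomes the usual action twisted by $\phi^s$.

The $G_s$-fixed set of $\T/G_u$ is empty for $u>s$. For $u\le s$ it is the whole circle, and stably $(\T/G_u)_+$ is the sum of a $0$-cell and a $1$-cell. The map $\Phi^{G_s}\mu_\nu$ sends these cells to $\Res^{n-s}F^{s-u}\nu$ and $\pm\Res^{n-s}F^{s-u}d\nu$. These are the reductions modulo $\xi$ of $\tF^{s-u}\nu$ and $\pm\tF^{s-u}d\nu$. Likewise the summand $u=0$ maps by $\tF^s$. So up to signs, \eqref{eq:Psi} is the isomorphism \eqref{eq:cartier} tensored with $\pi_*(T(R)/p^m)$.

\emph{Step 3: the circles.} For any $G$-spectrum $Z$, the natural map $(\T/G)_+\otimes Z^G\to(\T_+\otimes_GZ)^G$ is an equivalence, as one sees on the two cells of $\T/G$. Apply this to $Z=(G/G_u)_+\otimes X$, where $X$ is the $\T$-spectrum $\Sigma^{-\alpha}T(R)$. We obtain
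\[ V^u+dV^u\colon\TR^{n-u}_{\alpha+q}(R)\oplus\TR^{n-u}_{\alpha+q-1}(R)\xrightarrow{\ \cong\ }\pi^G_{\alpha+q}((\T/G_u)_+\otimes T(R)). \]
As $\mu_\nu$ is $\T$-equivariant, it acts on these summands by $\theta\mapsto V^u(\nu\theta)$ and $\theta\mapsto\pm dV^u(\nu\theta)$.

Now let $p=2$. As a $G$-space, $\T/G_u$ has one $0$-cell and one $1$-cell, both of type $G/G_u$. So $((\T/G_u)_+\otimes\Sigma^\sgn X)^G$ is the cofiber of $1-g$ on $(\Sigma^\sgn X)^{G_u}=\Sigma X^{G_u}$, where $g$ generates $G$. The element $g$ reverses the suspension coordinate, and a path in $\T$ gives a natural homotopy from its action on $X^{G_u}$ to the identity. Hence $1-g\simeq2$, and
\[ \pi^G_{\alpha-\sgn+q}((\T/G_u)_+\otimes T(R))\cong\pi^{G_u}_{\alpha+q-1}(T(R)/2)=:\TR^{n-u}_{\alpha+q-1}(R;\Z/2). \]
Both identifications are natural for $\T$-maps of $X$, so they respect the action of $A$.

\emph{Step 4: the limit over $m$.} Let $Y$ be the representation sphere of $-\gamma$, for $\gamma\in\RO(G)$. By Corollary \ref{cor:base} and Step 3, each group $\Lambda$ of the form $\pi^G_{\gamma+q}T(R)$ or $\pi^G_{\gamma+q}((\T/G_u)_+\otimes T(R))$ has bounded $p$-power torsion. So the torsion terms $\Lambda[p^m]$ in the universal coefficient sequences form pro-zero towers. The source of \eqref{eq:Psi} is therefore pro-isomorphic to a finite sum of towers $\tO^j\otimes_A\Lambda/p^m$ and $\phi^u_*E^j\otimes_A\Lambda/p^m$. These have surjective transition maps, and the Milnor sequence gives the theorem.
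\end{proof}

\begin{remark}\label{rmk:mod2}
If $R$ is $2$-torsionfree, the factors of \eqref{eq:fiber} for $S=R$ remain even modulo $2$, so $\TR^n_{\alpha-e}(R;\Z/2)=H^e(C_\alpha(R)/2)$ for $e\in\{0,1\}$. For any $R$, the group $\TR^n_{\alpha+q}(R;\Z/2)$ is an extension of $\TR^n_{\alpha+q-1}(R)[2]$ by $\TR^n_{\alpha+q}(R)/2$, and it is killed by $2$ since $\eta=0$. If $R$ is perfect, both ends are free $R$-modules by Theorem \ref{thm:charp} below, so the extension splits.
\end{remark}

\begin{remark}\label{rmk:hesselholt}
For $\alpha=0$, the proof used only the case $s=0$ of the isomorphism in (F2), and it implies the other cases. Indeed, the span of $\tO^*$, $V^uE^*$, and $dV^uE^*$ in $\dRW\bullet^*$ is stable under $d$. It is stable under $V$ because
\[ V(\tF\nu_0+\nu+d\nu')=V(1)\nu_0+V\nu+p\,dV\nu'. \]
It therefore contains $\Fil^n\dRW n^*$, and is all of $\dRW n^*$ by induction on $n$. So the isomorphism of Theorem \ref{thm:free} factors through a surjection onto $\dRW n^*[\sigma_n]$, and both factors are bijective.
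\end{remark}

\subsection{The extension}\label{sub:extension}

Taking $\alpha=0$ in Theorem \ref{thm:free} gives a version without coordinates of the Langer-Zink decomposition \cite{LZ}:
\begin{equation}\label{eq:LZ}
\dRW s^j=\bigoplus_{u=0}^sM^j_u\ctens\W_{s-u}(R).
\end{equation}
By completeness $M^j_u$ surjects onto the $u$th summand. So every form is a finite sum $\nu_0+\sum_u(V^u\nu_u+dV^u\nu'_u)$.

\begin{corollary}\label{cor:split}
For $e\in\{0,1\}$ we have
\[ \TR^n_{\alpha-e,j}(S)\cong\bigoplus_{u=0}^nM^j_u\ctens\TR^{n-u}_{\alpha-e}(R). \]
The summands of \eqref{eq:free} with $q-j$ even give an $A$-linear splitting of \eqref{eq:ses}.
\end{corollary}

\begin{proof}
The decomposition \eqref{eq:LZ} commutes with $\Res$, and $z_s$ acts on its $u$th summand through $\phi^u(z_s)=z_{s-u}$. Hence
\[ C^j_\alpha(S)=\bigoplus_uM^j_u\ctens C_{\alpha|_{G_u}}(R). \]
By complete flatness, $M^j_u\ctens-$ preserves short exact sequences of $\W_{n-u}(R)$-modules with bounded $p$-power torsion. So it commutes with cohomology here, by Corollary \ref{cor:base}. This proves the first claim.

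For the second, replace $\alpha+2i$ by $\alpha$, and let $y_s$ be the chosen generator of $P_s$ over $R$. Then $dy_s=0$, and the $F^uy_s$ for $s\ge u$ are correctly normalized generators for $C_{\alpha|_{G_u}}(R)$. A class $\theta\in\TR^{n-u}_\alpha(R)$ has components $c_sF^uy_s$, where $(c_s)$ is the corresponding cocycle. By the projection formula, $V^u(\nu\theta)+dV^u(\nu'\theta)$ has components $(V^u(c_s\nu)+dV^u(c_s\nu'))y_s$ for $s\ge u$, and zero for $s<u$. So these summands map to $H^0(C^j_\alpha(S))$ by the isomorphism just constructed.
\end{proof}

The next theorem describes the extension without any choice of lift. Its relations are modelled on the box products of Mackey functors and of Cartier modules; compare \cite[\S4]{AN}.

\begin{theorem}\label{thm:box}
Put $B^s=\dRW s^*\otimes_A\TR^s_{\alpha+*}(R)$, with $d$ given by the Leibniz rule. Consider the graded group generated by symbols $V^u(b)$ and $dV^u(b)$, additive in $b\in B^{n-u}$ for $0\le u\le n$, subject to
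\begin{gather*}
V^u(db)=p^udV^u(b),\qquad dV^u(db)=0,\\
DV^{u+1}(F\omega\otimes\theta)=DV^u(\omega\otimes V\theta),\qquad DV^{u+1}(\omega\otimes F\theta)=DV^u(V\omega\otimes\theta),
\end{gather*}
for $D\in\{1,d\}$. Evaluating the symbols identifies its $p$-adic completion with $\TR^n_{\alpha+*}(S)$.
\end{theorem}

\begin{proof}
The relations hold in $\TR$. Let $\mathcal B$ be the group presented, and let $\mathcal B'$ be the subgroup generated by the $V^0(\nu\otimes\theta)$ with $\nu\in\tO^*$ and the $DV^u(\nu\otimes\theta)$ with $\nu\in E^*$ and $u\ge1$. Call $\omega\in\dRW{n-u}^*$ \emph{good} if $DV^u(\omega\otimes\theta)\in\mathcal B'$ for all $D$ and $\theta$.

The first line of relations and the Leibniz rule show that $d$ preserves good forms, and that $\tO^*$ is good at level $n$. The second line shows that $F$ and $V$ preserve good forms. Since $E^*$ is good at every level, Lemma \ref{lem:cartier} and descending induction show that $\tO^*$ is good at every level. By \eqref{eq:LZ} all forms are good, so $\mathcal B'=\mathcal B$.

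Thus the right side of \eqref{eq:free}, formed with uncompleted tensor products, surjects onto $\mathcal B$. The composite to $\TR^n_{\alpha+*}(S)$ is bijective modulo every $p^m$, so both maps are. The target is $p$-adically complete by \eqref{eq:free}.
\end{proof}

\begin{example}\label{ex:nonsplit}
Take $R=\F_p$, $n=1$, and $(d_0,d_1)=(-2,0)$. For $\dim S\le1$ and $q=1$, the sequence \eqref{eq:ses} reads
\[ 0\to S\to\TR^1_{\alpha+1}(S)\to\Fil^1\dRW1^1\to0. \]
Let $\theta$ generate $\TR^0_\alpha(\F_p)$. The group $\TR^1_{\alpha+1}(\F_p)=\pi_1T(\F_p)_{hC_p}$ maps to $H_1(BC_p;\F_p)$, and $dV\theta$ maps to a unit times the class of the loop $\T/C_p\subset E\T/C_p$. So $dV\theta\ne0$, and up to a scalar the inclusion of $S$ is $f\mapsto[f]\,dV\theta$. For $S=\F_p[x]$ we have
\[ [x]\,dV\theta=dV(x^p\theta)-V(x^{p-1}dx\cdot\theta). \]
Suppose there were a natural additive retraction onto $S$. It would send $dV(f\theta)$ to $P(f)$ for a fixed polynomial $P$. It would kill $V(x^{p-1}dx\cdot\theta)$, since this class vanishes under every map from $\F_p[x]$ to a finite field. Then $x=P(x^p)$, which is impossible.
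\end{example}

\section{Special cases}\label{sec:special}

We now evaluate the kernel and cokernel of \eqref{eq:matrix} more explicitly, in characteristic $p$ in \S\ref{sub:charp} and over a $p$-torsionfree base in \S\ref{sub:tf}.

\subsection{Characteristic $p$}\label{sub:charp}

Let $R=k$ be a perfect $\F_p$-algebra, and take $\xi=p$.

\begin{definition}
Given $(d_0,\dots,d_n)$, put $h_s=d_0+\dots+d_s$ and $h'_s=h_s+s+1$ for $-1\le s\le n$. Let $m\in\Z$, and let $J$ be a nonempty interval of such indices.
\begin{itemize}
\item The pair $(m,J)$ is an \emph{island} if $J$ is a maximal interval on which $h'>m$, and moreover $h\le m$ on $J$. Its \emph{height} is $\max_Jh'-m$.
\item The pair $(m,J)$ is a \emph{pool} if $J$ is a maximal interval on which $h\le m$, and moreover $n\notin J$ and $h'>m$ on $J$. Its \emph{depth} is $m+1-\min_Jh$.
\end{itemize}
Let $I_u(e)$ be the number of islands of height $e$, and $\Pi_u(e)$ the number of pools of depth $e$, for the sequence $(d_u,\dots,d_n)$ reindexed from $0$.
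\end{definition}

\begin{theorem}\label{thm:charp}
For $S$ smooth over $k$ and every $\alpha$,
\begin{align*}
\TR^n_{\alpha,j}(S)&\cong\bigoplus_{u=0}^n\bigoplus_{e\ge1}(M^j_u/p^e)^{\oplus(I_u(e)-I_u(e+1))},\\
\TR^n_{\alpha-1,j}(S)&\cong\bigoplus_{u=0}^n\bigoplus_{e\ge1}(M^j_u/p^e)^{\oplus(\Pi_u(e)-\Pi_u(e+1))}.
\end{align*}
\end{theorem}

The proof uses the correspondence between filtered spaces and graded modules over a polynomial ring that underlies persistent homology \cite{ZC}.

\begin{proof}
We have $C_\alpha(k)=C_\alpha(\F_p)\otimes_{\Z_p}\W(k)$. By Corollary \ref{cor:split}, it suffices to show that $H^0(C_\alpha(\F_p))$ and $H^1(C_\alpha(\F_p))$ have respectively $I_0(e)$ and $\Pi_0(e)$ cyclic summands of length at least $e$.

Let $\mathcal C$ be the complex defined like $C_\alpha(\F_p)$, with $\Z_p$ replaced by $\Z[\pi]$ and each $z_s$ by the variable $\pi$. Adjoin an acyclic pair $P_{n+1}=Q_n$ by setting $d_{n+1}=-1$. We grade $\mathcal C$ by writing
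\[ Q_s=\pi^{h_s}\Z[\pi]/\pi^{h'_s}\Z[\pi],\qquad P_s=\pi^{\max(h_{s-1},h_s)}\Z[\pi]/\pi^{\max(h'_{s-1},h'_s)}\Z[\pi], \]
so that $\varphi$ and $\can$ are induced by inclusions.

Consider the path with edges $Q_{-1},\dots,Q_n$, in which $Q_s$ joins the vertices $P_s$ and $P_{s+1}$. Let $X_m\subset Y_m$ be the unions of the closed edges with $h_s>m$ and with $h'_s>m$ respectively. The degree $m$ part of $\mathcal C$ is the cellular cochain complex of $(Y_m,X_m)$, and $\pi^e$ acts by restriction to $(Y_{m+e},X_{m+e})$.

The group $H^0(Y_m,X_m)$ is free on the components of $Y_m$ that miss $X_m$, which are the islands of level $m$. The map $\pi^e$ sends an island to the sum of the islands of level $m+e$ inside it. These sums have disjoint supports, and are nonzero exactly for the islands of height greater than $e$.

The group $H^1(Y_m,X_m)$ is free on the components of $Y_m\setminus X_m$ that are open intervals, which are the pools of level $m$. The map $\pi^e$ sends a pool to the pool of level $m+e$ containing it, or to zero if there is none. The pools in the image are exactly those of depth greater than $e$.

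Hence $H^0(\mathcal C)/\pi^e$ and $H^1(\mathcal C)/\pi^e$ are free abelian groups, of ranks $r_0=\sum_{c\le e}I_0(c)$ and $r_1=\sum_{c\le e}\Pi_0(c)$. Since $\pi$ is nilpotent, $\pi-p$ is injective on the terms and the cohomology of $\mathcal C$. So $H^i(C_\alpha(\F_p))=H^i(\mathcal C)/(\pi-p)$. Its quotient by $p^e$ is the cokernel of $\pi-p$ on $H^i(\mathcal C)/\pi^e$, which has order $|\det(\pi-p)|=p^{r_i}$. Comparing $e$ with $e-1$ gives the claim.
\end{proof}

\begin{example}
The sequence $(0,-2,1)$ is not contiguous. Here $h=(0,0,-2,-1)$ and $h'=(0,1,0,2)$. The islands are $(0,\{0\})$, $(0,\{2\})$, and $(1,\{2\})$, of heights $1,2,1$. The only pool is $(-2,\{1\})$, of depth $1$. Treating $(-2,1)$ and $(1)$ in the same way gives
\[ \TR^2_{\alpha,j}(S)\cong\tO^j/p\oplus\tO^j/p^2\oplus M^j_1/p^2\oplus M^j_2/p,\qquad\TR^2_{\alpha-1,j}(S)\cong\tO^j/p\oplus M^j_1/p. \]
\end{example}

Together with Remark \ref{rmk:mod2}, the following makes \eqref{eq:free-sign} explicit in characteristic $2$.

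\begin{proposition}
Let $c$ be the number of changes from negative to positive in $(d_0,\dots,d_n)$ after the zeros are deleted. If $p=2$ and $n\ge1$, then $\TR^n_{\alpha-\sgn-1}(k)\cong k^c$. The group $\TR^n_{\alpha-\sgn}(k)$ is $k^{c+1}$ if $d_0\ge0$, and $k^c$ otherwise.
\end{proposition}

\begin{proof}
In $C_\alpha(k)/2$, each of $Q_0,\dots,Q_{n-1}$ is $k$; read $Q_{-1}$ and $Q_n$ as zero. In the cokernel, $P_s$ kills $Q_s$ if $d_s>0$, kills $Q_{s-1}$ if $d_s<0$, and identifies the two if $d_s=0$. So $H^1$ has rank $c$. The degree $0$ term has rank $n+1$ if $d_0\ge0$ and $n$ otherwise, which determines $H^0$. Now apply Corollary \ref{cor:base}.
\end{proof}

\subsection{The $p$-torsionfree case}\label{sub:tf}

\begin{proposition}\label{prop:tf}
Let $R$ be $p$-torsionfree and let $r\ge1$. Projection to the last run identifies $\TR^n_{\alpha,j}(S)$ with
\[ \big\{\omega\in\dRW{\ell_r}^j\ \big|\ f_a\cdots f_r\,\omega\in g_{a-1}\cdots g_{r-1}\dRW{\ell_r}^j+\Fil^{b_a}\ \text{ for }1\le a\le r\big\}. \]
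\end{proposition}

\begin{proof}
By \eqref{eq:LZ}, $\dRW s^j$ is $p$-torsionfree. So by \eqref{eq:z}, $z_t$ acts injectively on it for $t>s$. An element of $\ker\partial^j_\alpha$ satisfies $f_a\omega_a=g_{a-1}\omega_{a-1}$ in $\dRW{b_a-1}^j$. Projecting to $\dRW{\ell_{a-1}}^j$ shows that $\omega_a$ determines $\omega_{a-1}$. Combining the equations gives
\[ f_a\cdots f_r\,\omega_r=g_{a-1}\cdots g_{r-1}\,\omega_{a-1}\quad\text{in }\dRW{b_a-1}^j. \]
Conversely, given $\omega=\omega_r$ as in the statement, choose forms $\omega_{a-1}$ satisfying these equations. Comparing the equations for $a$ and $a+1$, and cancelling $g_a\cdots g_{r-1}$ in $\dRW{b_a-1}^j$, gives $f_a\omega_a=g_{a-1}\omega_{a-1}$.
\end{proof}

\begin{example}\label{ex:congruence}
Let $R\ne0$ be $p$-torsionfree, and let $\alpha$ have dimension sequence $(0,0,-a-1,pa)$ with $a\ge1$. We claim that $\TR^3_\alpha(R)$ is a cyclic $A$-module if and only if $p\mid a$.

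By Proposition \ref{prop:tf}, division by $z_2$ identifies this module with the ideal
\[ J=\{y\in A/z_0z_1z_3\mid z_3^{pa}y\in z_2^a\W_1(R)\}, \]
which contains $z_2^a$ and $z_0z_1$. If $J=(y)$, then $y$ is invertible after inverting $p$. So an equation $z_0z_1=cy$ forces $c=c'z_0z_1$, and then $c'y\equiv1\bmod z_3$, so $y$ is a unit. Thus $J$ is cyclic exactly when $z_3^{pa}/z_2^a\in\W_1(R)$.

Let $\varpi\in R$ be the image of $z_3$. By \eqref{eq:z} we have $p\approx\varpi^{p^3}$, and $z_2/z_3^p$ has ghost components $(1+e_0,1+e_1)$ with $e_0\approx\varpi^{p^3-p}$ and $e_1\approx\varpi^{p^3-p^2}$. A pair $(w_0,w_1)$ is a ghost vector if and only if $w_1\equiv w_0^p\bmod p$. Since $p$ divides $e_0^p$ and $e_1^2$, our condition becomes $ae_1\in pR$, that is, $p\mid a$.
\end{example}

\section{Norms}\label{sec:norms}

In this section $p=2$, $H=C_{2^n}$, and $G=C_{2^{n+m}}$. We compute the Norm of an exact one-form in \S\ref{sub:exact}, and deduce the general formula in \S\ref{sub:forms}. We identify $j\rho_m$ with $j\bar\rho_m+j$ by the order-preserving shuffle.

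We use the standard properties of the Norm \cite{HHR,AB}. It is natural, multiplicative, and transitive. On Witt vectors, $N^m(\Res^mf)\equiv f\bmod V$ \cite{Ang}. Finally,
\begin{equation}\label{eq:sum}
\res^G_{G_1}N^m(x)=N^{m-1}(x)^2,\qquad N^m\Big(\sum_{a\in I}x_a\Big)=\sum_c\tr^G_{G_i}\prod_{g\in G/G_i}N^{m-i}(x_{c(g)}).
\end{equation}
Here $c$ runs over representatives of the $G$-orbits of functions $G/H\to I$, and $G_i$ is the stabilizer of $c$. No conjugations appear, because $G$ acts on $T(S)$ through the connected group $\T$.

For $m\ge1$ we have $\bar\rho_m=\sgn+U$ with $U$ an actual complex representation. This has two consequences. First, if $j$ is odd and $i\ge1$, a generator of $G$ acts on $\pi^{G_i}_{j\rho_m}T(S)$ by $-1$: it reverses an odd number of sign coordinates, and acts on everything else through $\T$. Transfers are invariant under this action, so
\begin{equation}\label{eq:2tr}
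2\tr^G_{G_i}=0\quad\text{in degree }j\rho_m,\text{ for $j$ odd and }i\ge1.
\end{equation}
Second, if all $d_s\ge0$ then every $\varphi$ in $C_\alpha(R)$ is an isomorphism, and $H^1(C_\alpha(R)/z_0)=0$. Corollary \ref{cor:base} for $\alpha=U+2\sgn$ and $\alpha=U+2\sgn+2$ gives
\begin{equation}\label{eq:vanish}
\TR^{n+m}_{\rho_m-2}(R)=\TR^{n+m}_{\rho_m}(R)=0.
\end{equation}

\subsection{Exact forms}\label{sub:exact}

Recall from \cite{Hes96,HM} that $T(R[x]^\wedge_2)$ is the $2$-completion of $\bigoplus_{w\ge0}T(R)\otimes B(w)_+$. Here $\coprod_wB(w)$ is the cyclic bar construction of the monoid $\{x^w\}$, graded by weight. It is a commutative topological monoid with $\T$-action, and $B(w)\simeq\T/C_w$ for $w\ge1$. The class $[x]\in\pi_0^H$ is represented by the base coset of $B(|H|)\simeq\T/H$.

\begin{lemma}\label{lem:epsilon}
There is a unique $\epsilon_m\in\TR^{n+m}_{\bar\rho_m}(R)$ such that $N^m(d[x])=\epsilon_m\,d[x]$ for all $S$ and all $x\in S$. It is the image of a class in $\pi^G_{\bar\rho_m}\mathbf S$ whose geometric $G$-fixed points have degree $2^m$. The class $\epsilon_1$ is characterized by $a_\sgn\epsilon_1=2-V(1)$, where $a_\sgn$ is the Euler class.
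\end{lemma}

\begin{proof}
We may assume $m\ge1$ and $S=R[x]^\wedge_2$. The class $d[x]$ is the stable $1$-cell of $(\T/H)_+$. Its Norm is therefore induced by the stable $G$-map
\[ \mathbf S^{\rho_m}\to\operatorname{Map}_H(G,\T/H)_+\to B(|G|)_+\simeq(\T/G)_+\simeq\mathbf S^0\vee\mathbf S^1, \]
whose second arrow is the multiplication of the monoid. So $N^m(d[x])=\epsilon'[x]+\epsilon_m\,d[x]$ for unique classes $\epsilon'$ and $\epsilon_m$ over $R$, both coming from the sphere. By \eqref{eq:vanish}, $\epsilon'=0$. On $G$-fixed points the multiplication is a $\T$-map $\T/H\to\T/G$, which has degree $2^m$.

For $m=1$, the class $a_\sgn\epsilon_1$ comes from the element of the Burnside ring with mark $2$ at $G$ and mark $0$ at all proper subgroups. This element is $2-[G/H]$, which maps to $2-V(1)$. Multiplication by $a_\sgn$ is injective on $\TR^{n+1}_\sgn(R)$ because $\TR^n_1(R)=0$.
\end{proof}

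Thus $\epsilon_1$ comes from the Hopf construction on the multiplication of the circle, which is the $C_2$-equivariant Hopf map. For $2$-torsionfree $R$, the geometric fixed points determine $\epsilon_m$, since $H^0(C_{U+2\sgn}(R)/z_0)$ injects into $P_0$.

\begin{proposition}\label{prop:exact}
For all $g\in\W_{n+m}(S)$ we have $N^m(d\Res^mg)=\epsilon_m\,dg$. For every decomposable $\omega\in\dRW{n+m}^j$ with $j\ge1$, we have $N^m(\Res^m\omega)=\epsilon_m^j\omega$.
\end{proposition}

\begin{proof}
We induct on $m$; the case $m=0$ is trivial. By \eqref{eq:sum} and induction, $N^m(d\Res^mg)$ restricts on $G_1$ to a multiple of $(d\Res g)^2=0$. It is therefore killed by the image of $V$, and so
\begin{equation}\label{eq:linear}
N^m(\Res^mf)\cdot N^m(d\Res^mg)=f\cdot N^m(d\Res^mg)\qquad\text{for }f\in\W_{n+m}(S).
\end{equation}
Hence the second claim follows from the first. Put $D(g)=N^m(d\Res^mg)-\epsilon_m\,dg$. This is natural in $S$, and vanishes on Teichm\"uller representatives by Lemma \ref{lem:epsilon}. We must show that $D=0$.

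First, $D$ is additive. Apply \eqref{eq:sum} to $d\Res^mg+d\Res^mg'$. By induction, a term with $i\ge2$ contains $2^i$ factors chosen from two one-forms, so it vanishes. For the term with $i=1$, write $d\Res g\,d\Res g'=F(dV\Res g\,dV\Res g')$. The projection formula then shows that this term is a multiple of $\tr^G_{G_1}(\epsilon_{m-1}^2)$, which lies in $\TR^{n+m}_{\rho_m-2}(R)=0$. By \eqref{eq:linear}, $D$ is then $\W_{n+m}(R)$-linear.

Now take $S=R[x]^\wedge_2$. Every element of $\W_{n+m}(\Z[x])$ is uniquely a finite sum of terms $V^u(c_{u,w}[x]^w)$, where $c_{u,w}\in\W_{n+m-u}(\Z)$, and $u=0$ or $w$ is odd \cite[\S2]{LZ}. Such a term lies in the summand of weight $2^{n+m-u}w$. Its image under $\Res^m$ is zero or has weight $2^{n-u}w$. As $d$ preserves weights and $N^m$ multiplies them by $2^m$, the image of the term under $D$ again has weight $2^{n+m-u}w$. These weights are distinct for distinct $(u,w)$.

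Apply this to $[1+x]$. Since $D([1+x])=0$, the map $D$ kills each term of the expansion, and in particular $V^u(c_{u,1}[x])$ for $1\le u\le n+m$. The coefficient of $x$ in the $u$th ghost component $(1+x)^{2^u}$ is $2^u$. It also equals $2^u$ times the zeroth component of $c_{u,1}$. So that component is $1$, and $c_{u,1}$ is a unit in $\W_{n+m-u}(R)$. Since $F$ is surjective on the Witt vectors of $R$, we can choose $a\in\W_{n+m}(R)$ with $F^ua=c_{u,1}^{-1}$. Then $V^u[x]=aV^u(c_{u,1}[x])$, so $D(V^u[x])=0$.

Every Witt vector over any $S$ is a sum $\sum_uV^u[x_u]$. By naturality and additivity, $D=0$.
\end{proof}

\subsection{de Rham-Witt norms in odd degrees}\label{sub:forms}

Every form is a finite sum of decomposable forms. This follows from \eqref{eq:LZ} and the identity $V(f\,dg_1\cdots dg_j)=Vf\,dVg_1\cdots dVg_j$.

\begin{theorem}\label{thm:norm}
Formula \eqref{eq:norm} holds for all odd $j$ and all $m\ge1$, with the classes $\epsilon_m$ of Lemma \ref{lem:epsilon}.
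\end{theorem}

\begin{proof}
Apply \eqref{eq:sum} to $\Res^m\omega=\sum_a\Res^m\omega_a$. By Proposition \ref{prop:exact}, a function $c$ with stabilizer $G_i$ contributes
\[ \tr^G_{G_i}\Big(\epsilon_{m-i}^{2^ij}\prod_{g\in G/G_i}\Res^i\omega_{c(g)}\Big). \]
For $i\ge1$, \eqref{eq:2tr} shows that the order of the factors is immaterial. The terms with $i=0$ add up to $\epsilon_m^j\omega$. The terms with $i=1$ are indexed by the pairs $a<b$, and give the transfer in \eqref{eq:norm}.

Let $i\ge2$. Since $\omega_a^2=0$, only functions that are injective on $G/G_i$ contribute. Those with a given image form $(2^i-1)!$ orbits, all with the same contribution. This number is even, so they cancel by \eqref{eq:2tr}.
\end{proof}

\begin{corollary}\label{cor:norm}
Let $S$ be smooth over a perfect $\F_2$-algebra, let $j$ be odd, and write $\omega\in\dRW n^j$ as a sum of decomposable forms $\omega_a$. Then $\epsilon_m=0$ for $m\ge1$, and
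\[ N^1(\omega)=V\Big(\sum_{a<b}\omega_a\omega_b\Big),\qquad N^m(\omega)=0\quad\text{for }m\ge2. \]
If $j=1$, then $N^1(\omega)=0$ if and only if $\omega\,d\omega\in2\dRW n^3$.
\end{corollary}

\begin{proof}
Since $V(1)=2$, Lemma \ref{lem:epsilon} gives $\epsilon_1=0$. By transitivity $N^m(d[x])=0$, and so $\epsilon_m=0$, for all $m\ge1$. The two formulas follow from Theorem \ref{thm:norm}, applied to decomposable lifts of the $\omega_a$.

Let $j=1$, and put $\tau=\sum_{a<b}\omega_a\omega_b$. The cofiber sequence $(G/H)_+\to\mathbf S^0\to\mathbf S^\sgn$ gives an exact sequence
\[ \TR^{n+1}_2(S)\xrightarrow{\ F\ }\TR^n_2(S)\xrightarrow{\ V\ }\TR^{n+1}_{1+\sgn}(S), \]
in which $F$ respects the decomposition (F2). So $N^1(\omega)=0$ if and only if $\tau\in F\dRW{n+1}^2$.

This is equivalent to $d\tau\in2\dRW n^3$. One direction follows from $dF=2Fd$. For the other, note that the image of $F$ contains $\tF\tO^2$, all exact forms, and all multiples of $2$. By \eqref{eq:LZ} and Lemma \ref{lem:cartier}, we may therefore assume that $\tau=\sum_{u=0}^nV^u\nu_u$ with $\nu_u\in E^2$. If $d\tau$ is divisible by $2$, the same decompositions in degree $3$ show that each $\nu_u$ is divisible by $2$. Then $\tau$ lies in the image of $F$.

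Finally, $\omega_a\,d\omega_a=0$ for each $a$, and hence
\[ d\tau\equiv\sum_{a\ne b}\omega_a\,d\omega_b=\omega\,d\omega\pmod2.\qedhere \]
\end{proof}

\end{document}
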